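# Instance-Optimal Imprecise Euclidean Minimum Spanning Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each point $p_i$ of a planar point set $P$ is only known to lie in a region $R_i$, and that its location can be obtained by a costly *retrieval*. We determine the edges of the Euclidean minimum spanning tree (EMST) of $P$ with few retrievals and little computation. Let $r(F,P)$ be the least number of retrievals after which the family $F=(R_1,\dots,R_n)$ determines the tree.

Our main result concerns disks with radii in $[1,k]$ and arbitrary overlap. After $O(n\operatorname{polylog}(nk))$ expected preprocessing time, we reconstruct the EMST with $\Theta(r(F,P))$ retrievals, in $\operatorname{polylog}(nk)$ amortised expected time per retrieval. Guarantees of this kind were known for sorting, Pareto fronts and convex hulls. Earlier EMST algorithms can make $\Omega(n)$ retrievals when $r(F,P)=0$, even on disjoint unit disks. We also give a strategy that makes at most $4\,r(F,P)$ retrievals for arbitrary compact regions.

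## 1 Introduction

Rough locations are often cheap, while exact locations are expensive. The nodes of a mobile network, for example, stay close to where they last reported, but learning where they are now takes communication. If we only need a combinatorial structure on the nodes, such as a routing tree, most exact locations may be irrelevant.

**Imprecise geometry.** In the model of Held and Mitchell [12], we may preprocess a family of regions $F=(R_1,\dots,R_n)$. We then get access to a hidden *realisation* $P=(p_1,\dots,p_n)$ with $p_i\in R_i$. Retrieving $R_i$ shrinks it to $p_i$. A *reconstruction algorithm* retrieves regions until all remaining realisations have the same output. Here, the output is the EMST as a graph on the indices.

**Worst-case results.** Löffler and Snoeyink [17] preprocess disjoint unit disks so that the Delaunay triangulation, and with it the EMST, can be built in $O(n)$ time. Buchin, Löffler, Morin and Mulzer [5] extend this to overlapping disks, at a cost that depends on the overlap. Both algorithms retrieve every point.

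**Instance-optimality.** Let $r=r(F,P)$ be the size of a smallest set of regions whose retrieval fixes the output. An algorithm is *instance-optimal* if it makes $O(r)$ retrievals on every input. Since $r$ can be far smaller than $n$, we also want a reconstruction time of $r$ times a polylogarithm. Such an algorithm cannot read its whole input and must instead repair a precomputed answer.

**Prior instance-optimal work.** Bruce, Hoffmann, Krizanc and Raman [4] introduced *witnesses*: small sets of regions of which every correct algorithm retrieves at least one. They obtained instance-optimal strategies for Pareto fronts and convex hulls. Polylogarithmic time per retrieval was later achieved for sorting [13], for Pareto fronts [2, 14], and, by de Berg, van der Hoog, Rotenberg, Rutschmann and Wong [3], for convex hulls. Löffler and Raichel [16] give a sublinear hull algorithm under a weaker notion of optimality.

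**Spanning trees under uncertainty.** The EMST is listed among the basic structures of this model in [2, 14], but to our knowledge no comparable result exists for it. The closest work is by Erlebach, Hoffmann, Krizanc, Mihalák and Raman [10]. Their polynomial-time algorithm replaces each edge by its interval of possible lengths. It is 4-competitive against an optimum that also certifies the tree from these intervals. However, edges with a common endpoint have dependent lengths, and the algorithm can make $\Omega(n)$ retrievals when $r=0$ (see the appendix). Gitik, Bartal and Joskowicz [11] test whether an uncertain EMST is stable, without retrievals.

**Our contributions.** We give an instance-optimal EMST algorithm with polylogarithmic time per retrieval (Theorem 28). The disks may overlap arbitrarily. The ratio $k$ between their radii enters the time only polylogarithmically, and it does not enter the number of retrievals.

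| Shapes | Overlap | Structure | Preprocess | Retrievals | Reconstruction time | Source |
|---|---|---|---|---|---|---|
| Axis rectangles | Yes | front | $O(n\log n)$ | $\Theta(r)$ | $O(r\log n)$ | [2] |
| $O(1)$-gons | Yes | hull | $O(n\log^3 n)$ | $\Theta(r)$ | $O(r\log^3 n)$ | [3] |
| $[1,k]$-disks | No | hull | $O(kn\log^3 n)$ | $\Theta(r)$ | $O(rk\log^3 n)$ | [3] |
| Unit disks | No | EMST | $O(n\log n)$ | $n$ | $O(n)$ | [17] |
| Open regions | Yes | EMST | none | $4\times$ interval optimum | polynomial | [10] |
| Compact regions | Yes | EMST | none | $\le 4r$ | not analysed | Thm. 3 |
| $[1,k]$-disks | Yes | EMST | $\tilde O(n)$ | $\Theta(r)$ | $\tilde O(r)$ | Thm. 28 |

*Table 1. Throughout, $\tilde O$ hides factors polynomial in $\log(nk)$. Our time bounds are expected.*

We build on the central idea of [3]: keep one extremal structure of the regions, and classify its defects so that each defect both justifies $O(1)$ retrievals and can be found by a data structure. Our counterpart of their outer hull is a spanning tree for the largest possible edge lengths, and our defects are *conflicts* between two edges. We also use their bit-indexed copies of a data structure to exclude one region from a query.

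The new difficulty is that one retrieval can resolve many distant conflicts, and we cannot afford to visit them. We discard resolved conflicts in bundles, and we count the bundles with a planarity argument.

**Organisation.** Section 2 fixes notation and tools. Section 3 gives the strategies. Section 4 reduces the search for conflicts to a sparse set of tests. Section 5 shows how to skip almost all tests and proves the main theorem.

## 2 Preliminaries

We assume $n\ge3$ and identify regions with their indices. We write $R_u^0$ for an original region and $R_u$ for the current one. All regions are compact. For a pair $f=uv$, let $L(f)$ and $U(f)$ be the smallest and largest distance between a point of $R_u$ and a point of $R_v$. Let $U^0(f)$ be the original value of $U(f)$, and let $|f|_Q$ be the length of $f$ in a realisation $Q$.

For a spanning tree $T$, let $T[f]$ be the path in $T$ between the endpoints of $f$. The *cut* of $e\in T$ is the partition into the two components of $T-e$. Thus $f$ crosses this cut if and only if $e\in T[f]$.

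**Critical assumptions.** We assume that the pairwise distances in $P$ are distinct. Then $P$ has a unique EMST $T^*$. Adjacent edges of $T^*$ form an angle of more than $60^\circ$, so $T^*$ has degree at most 5. We do not assume that $F$ is in general position. We use a real RAM that can compute floors and logarithms, as is usual for grids.

**Reconstruction algorithms.** A family is *finished* if all its realisations have the same unique minimum spanning tree, which is then $T^*$. For the analysis, fix a smallest set $B$ whose retrieval makes $F$ finished, so $|B|=r$. A realisation of the original family is *admissible* if it agrees with $P$ on $B$. Every admissible realisation has $T^*$ as its unique minimum spanning tree, which gives the following.

**Observation 1.** *In an admissible realisation, (i) no edge of $T^*$ is a longest edge of a cycle, and (ii) every $f\notin T^*$ is strictly longer than all edges of $T^*[f]$.*

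As in [3], a *strategy* is measured by its retrievals alone, and a *program* also by its running time.

### 2.1 Dynamic proximity structures

A *site* is a point $z$ with a weight $w$. Its distance to a point $x$ is $|xz|+w$, and its distance to a site $(z',w')$ is $|zz'|+w+w'$. Ties inside the following structures are broken symbolically; any tie-breaking suits our purposes.

**Theorem 2 (known results).**

*(a) [7, 9, 15] Starting from the empty set, any $q$ insertions, deletions and queries take $O(q\operatorname{polylog}q)$ expected time for each of these problems: nearest site, bichromatic closest pair of sites, and the EMST of a point set.*

*(b) [15] Given $m$ sites and $j\le m$, one can subdivide the plane into $O((m/j)\log^2m)$ cells of constant complexity in $O(m\operatorname{polylog}m)$ expected time. Each cell has a list of $O(j)$ sites that includes the $j$ nearest sites of every point of the cell. Point location takes $O(\log m)$ time.*

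*(c) [19] A weighted tree can be maintained under edge exchanges and weight changes in $O(\log n)$ worst-case time per operation. Within the same time, one can report the first, last and heaviest edge of a path.*

## 3 Witnesses and an instance-optimal reconstruction strategy

We first show that the EMST has witnesses of size four. We use a minimum spanning tree for the weights $U$, called the upper limit tree in [18].

**Theorem 3.** *For arbitrary compact regions, there is a strategy that makes at most $4r$ retrievals.*

*Proof.* Let $T$ be a minimum spanning tree for the current weights $U$. A *violation* consists of $f\notin T$, $e\in T[f]$ and a current realisation $Q$ with $|f|_Q\le|e|_Q$. If there is none, the family is finished. Otherwise, choose one that minimises $|f|_Q$, which is possible by compactness. Retrieve the set $A$ of non-point endpoints of $e$ and $f$, and repeat.

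Suppose that $A\cap B=\emptyset$. Then every realisation that agrees with $P$ outside $A$ is admissible, and we may take $Q$ to be of this form. Stretching $f$ to length $U(f)$ makes it a longest edge of the cycle $T[f]+f$, so $f\notin T^*$. The path $T^*[f]$ crosses the cut of $e$ in an edge $g$, and $|g|_Q<|f|_Q\le|e|_Q$. Hence $g\ne e$, and $(g,e,Q)$ is a violation with a shorter non-tree edge. This is a contradiction.

So the sets $A$ are pairwise disjoint, have size at most four, and all meet $B$. ∎

This strategy optimises over realisations, which is hard to do quickly. We replace it by a classification of pairs of edges, relative to an arbitrary current spanning tree $T$.

**Definition 4.** Let $f=ac$. An edge $ab\in T$ with $b\ne c$ is *harmless* for $f$ if $a$ is not a point and
$$|xy|<|xy'|\qquad\text{for all }x\in R_a,\ y\in R_b^0,\ y'\in R_c .$$
The definition applies symmetrically at $c$. A pair $(e,f)$ with $f\notin T$ and $e\in T[f]$ is a *conflict* if $L(f)\le U(e)$ and $e$ is not harmless for $f$. Its *level* is $L(f)$. A conflict of minimum level is *lowest*.

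We use the original region $R_b^0$ so that retrieving $b$ does not change whether $ab$ is harmless.

**Observation 5.** *If $(e,f)$ is a lowest conflict, then no pair $g$ with $U(g)<L(f)$ crosses the cut of $e$.*

*Proof.* Such a pair has $U(g)<U(e)$, so $g\ne e$. Stretching $e$ to length $U(e)$ shows that $e$ is not harmless for $g$. Hence $(e,g)$ would be a lower conflict. ∎

The next strategy treats cycles in order of lower limits, as the algorithm of [10] does.

> **Algorithm 1.** *Input:* a spanning tree $T^0$ and a set of regions $M$.
>
> Set $T=T^0$ and retrieve $M$. While there is a conflict:
>
> 1. Let $f$ be the non-tree pair of a lowest conflict.
> 2. Among the edges in conflict with $f$, let $e$ maximise $U(e)$.
> 3. If all endpoints of $e$ and $f$ are points, *swap*: set $T=T-e+f$. Otherwise, retrieve all their non-point endpoints.
>
> Return $T$.

If $f$ joins two points, then no edge is harmless for it, so $e$ maximises $U$ on all of $T[f]$. Call two regions *$\lambda$-connected* if every edge $g$ on the path between them in $T$ has $U(g)<\lambda$.

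**Lemma 6.** *Regions that are $\lambda$-connected remain so. The edges of $T$ at a non-point region are its edges in $T^0$.*

*Proof.* Retrievals only decrease $U$. A swap removes an edge that maximises $U$ on the cycle $T[f]+f$, and the rest of this cycle is in the new tree. Swaps only affect edges between points. ∎

### 3.1 Proving that Algorithm 1 is instance-optimal

Let $\Delta=|T^*\setminus T^0|$. Let $\Gamma$ consist of $B$, the neighbours of $B$ in $T^*$, and the endpoints of all edges in exactly one of $T^0$ and $T^*$. Then $|\Gamma|\le6r+4\Delta$. Each retrieved set is a witness in the following weaker sense.

**Lemma 7.** *Every set $A$ retrieved in Step 3 meets $\Gamma$.*

*Proof.* Suppose not. By Lemma 6, each $a\in A$ has the same edges in $T$ and in $T^*$. Neither $a$ nor any of its neighbours is in $B$.

Suppose first that $f\in T^*$. As $f\notin T$, it has no endpoint in $A$, so it joins two points. Then $e$ has an endpoint in $A$, and so $e\in T^*$. Stretching $e$ to length $U(e)$ gives an admissible realisation in which $e$ is a longest edge of $T[f]+f$. This contradicts Observation 1(i).

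Now suppose that $f\notin T^*$. We claim that $|f|_Q\le|e|_Q$ for some admissible $Q$. If $e$ and $f$ share no non-point region, we can realise $L(f)$ and $U(e)$ simultaneously. Otherwise $e=ab$ and $f=ac$ with $a\in A$. We then use a placement showing that $e$ is not harmless, which is admissible because $b\notin B$.

By Observation 1(ii), $e\notin T^*[f]$. So $T^*[f]$ crosses the cut of $e$ in an edge $g\notin T$. This edge has no endpoint in $A$, so $e$ is not harmless for $g$. Shrinking $f$ to length $L(f)$ gives an admissible realisation of the current family. Observation 1(ii) then yields $L(g)<L(f)\le U(e)$. Hence $(e,g)$ is a lower conflict, a contradiction. ∎

**Theorem 8.** *Algorithm 1 finishes $F$ and returns $T^*$ after at most $|M|+24r+16\Delta$ retrievals.*

*Proof.* By Lemma 7, at most $|\Gamma|$ iterations retrieve, each at most four regions. Every swap decreases the length of $T$ in $P$, so the algorithm terminates. At that time, for all $f\notin T$ and $e\in T[f]$, either $U(e)<L(f)$ or $e$ is harmless for $f$. In both cases, $e$ is shorter than $f$ in every realisation. ∎

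## 4 Disks with a radius in $[1,k]$

From now on, $R_u^0$ is a disk with centre $z_u$ and radius $\rho_u\in[1,k]$, where $k\ge2$. We first choose $T^0$ and $M$. We then construct a sparse set of pairs that always contains the non-tree pair of a lowest conflict.

A *scale* is a power of two $t\ge1$, and $G_t$ is the grid with cells of side $t$. The *size* of a disk is the scale $t$ with $t\le\rho_u<2t$. If $y$ and $y'$ lie in a cone of angle $30^\circ$ with apex $o$, and $|oy|\le|oy'|$, then
$$|yy'|\le |oy'|-|oy|+2|oy|\sin15^\circ\le|oy'|-0.48\,|oy|.\tag{1}$$

### 4.1 The initial tree and the initial retrievals

For each scale $t$ and each cell of $G_t$, consider the disks of size $t$ centred in that cell. Declare all but one of them *redundant*.

**Observation 9.** *For any point $x$ and scale $s$, only $O(1)$ non-redundant disks of size $s$ come within distance $O(s)$ of $x$. They can be found by $O(1)$ grid look-ups.*

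Let $T^1$ be a minimum spanning tree of the non-redundant disks for the weights $U^0$. We obtain $T^0$ by attaching all redundant disks as leaves to one disk of $T^1$, the *hub*.

**Definition 10.** Let $D$ be a sufficiently large constant. A non-redundant disk $a$ is *wide* if, for some scale $t\le\rho_a$, more than $D$ cells of $G_t$ within distance $40t$ of $R_a^0$ contain the centre of a disk of radius less than $t$.

Let $M$ consist of the redundant disks, the hub if there are redundant disks, the wide disks, and the disks of degree at least 6 in $T^0$. We call all other disks *regular*. A regular disk has at most five edges in $T^0$, and they all belong to $T^1$.

**Lemma 11.** *We have $\Delta=O(r)$ and $|M|=O(r)$. Both $T^0$ and $M$ can be computed in $\tilde O(n)$ time.*

*Proof.* Suppose that two disks $a,b\notin B$ intersect. Place both at a common point. As $n\ge3$, one of them has a $T^*$-edge to a third region $c$. This is a longest edge of the triangle $abc$, contradicting Observation 1(i). Disks of size $t$ centred in one cell of $G_t$ intersect pairwise, so all but at most one of them lie in $B$. Hence at most $r$ disks are redundant.

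Let $f\notin T^1$ join two non-redundant disks outside $B$. Stretching $f$ to length $U^0(f)$ makes it a longest edge of $T^1[f]+f$, so $f\notin T^*$. Thus every edge of $T^*\setminus T^0$ has an endpoint that is redundant or in $B$, and $\Delta\le10r$. A disk of degree at least 6 in $T^0$ is incident to an edge of $T^0\setminus T^*$, so there are at most $2\Delta$ such disks.

Next, let $a\notin B$, and let $c$ be a disk centred in a cell counted in Definition 10, with $\rho_c<t$. Some $x\in R_a^0$ has $|xp_c|<43t$. Move $a$ to $x$ and keep all other points at their true locations. By Observation 1(ii), $a$ has a $T^*$-neighbour $b$, possibly $c$ itself, with $|xp_b|<43t$. So $z_c$ is within distance $87t$ of $p_b$. There are at most five choices for $b$, which leaves a constant number of cells. For large enough $D$, all wide disks therefore lie in $B$.

We compute $T^1$ by Prim's algorithm with Theorem 2(a). To find the wide disks, consider each scale $t\le k$ and each occupied cell. Use Observation 9 to list the $O(\log k)$ non-redundant disks of radius at least $t$ within distance $40t$ of the cell. ∎

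### 4.2 Links and tests

To avoid a dependence on the diameter of $F$, we use each region at only $O(\log k)$ scales. We select these with Yao's cones [20].

All scales $t\le2k$ are *relevant* for $u$. In addition, partition the plane into twelve $30^\circ$ cones with apex $z_u$. In each cone, consider the centres whose projection onto the axis is at distance at least $20k$ from $z_u$. If there are any, pick the centre $z_w$ with the nearest projection. The scales $t$ with $t\le|z_uz_w|\le40t$ are also relevant for $u$. Range trees find all picks in $\tilde O(n)$ time.

**Lemma 12.** *If $16t\le L(uv)<32t$ and $t$ is not relevant for $u$, then some region $w$ has $U(uw)<L(uv)$ and $U(wv)<L(uv)$.*

*Proof.* We have $t>2k$, so $\ell=|z_uz_v|$ lies between $15t$ and $33t$. The projection of $z_v$ onto the axis of its cone is at distance at least $\ell\cos15^\circ>20k$ from $z_u$. Hence this cone has a pick $w$ with $20k\le|z_uz_w|\le\ell/\cos15^\circ<35t$. Since $t$ is not relevant, $|z_uz_w|<t$, and so $U(uw)<2t$. By (1), $U(wv)\le\ell-9.6k+2k<\ell-2k\le L(uv)$. ∎

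We next adapt the reduction from the EMST to bichromatic closest pairs [1]. Disks of $M$ enter the following structures only once they have been retrieved.

**Definition 13.** Fix a scale $t$ and consider the regions for which it is relevant.

- A region $u$ is *small* if $\rho_u<t$ or $u$ has been retrieved. Otherwise it is *large*.
- The *anchor* of a small region is $z_u$ if $\rho_u<t$, and $p_u$ otherwise.
- A *cluster* is either the possibly empty set of small regions anchored in one cell of $G_t$, or a single large disk. Its *shape* is that cell or disk.
- A *link* is a pair of clusters whose shapes are at a distance in $[10t,35t]$.

Each point of a region is within distance $t$ of the shape of its cluster. Each point of the shape is within distance $2.5t$ of the region. A small region lies within distance $t$ of its anchor. These bounds give the following.

**Observation 14.** *At scale $t$:*

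- *two regions $u,v$ of one cluster have $U(uv)<4t$;*
- *if $16t\le L(uv)<32t$, then the clusters of $u$ and $v$ form a link;*
- *if the clusters of $u$ and $v$ form a link, then $8t\le L(uv)\le40t$.*

The closest pair of a link need not reveal a conflict with $e$, because it may share a disk with $e$. We therefore use the device from [3]. Let $X(i,\beta)$ be the set of regions in $X$ whose index has bit $\beta$ at position $i$.

**Definition 15.** The current *tests* are the following pairs. Here "closest" refers to $L$, and "disk" means an unretrieved regular disk.

1. The edges of the EMST of the retrieved points.
2. The *short* pairs: those that contain a disk and have $L<16$.
3. For each link $(X,Y)$ and all $i,j,\beta,\beta'$, a closest pair in $X(i,\beta)\times Y(j,\beta')$.
4. For each link $(X,Y)$ at scale $t$, taken in both orders, each disk $a\in X$, and each $ab\in T^0$ with $U^0(ab)\ge16t$: a closest pair among the pairs $ac$ with $c\in Y\setminus\{b\}$ for which $ab$ is not harmless.

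**Lemma 16.** *Suppose that $M$ has been retrieved and a conflict exists. Then the non-tree pair of some lowest conflict is a test.*

*Proof.* Let $(e,f)$ be a lowest conflict. If $f$ joins two points, then by Observation 5 it is the shortest pair of points across the cut of $e$. So it is a test of type 1. Otherwise, if $L(f)<16$, it is a test of type 2.

In the remaining case, choose $t$ with $16t\le L(f)<32t$. By Observation 5 and Lemma 12, $t$ is relevant for both endpoints of $f$. Their clusters form a link $(X,Y)$. By Observations 5 and 14, the cut of $e$ splits neither cluster, so all pairs in $X\times Y$ cross it.

Suppose that $e$ and $f$ share a disk, say $e=ab$ and $f=ac$ with $a\in X$. Then $U^0(ab)\ge L(f)\ge16t$, and $f$ is a candidate for the corresponding test $g$ of type 4. Hence $L(g)\le L(f)$, and $(e,g)$ is a conflict.

Otherwise, write $f=uv$ and $e=u'v'$, where $u\in X$ and $u'$ is on the side of $u$. Choose a set $X(i,\beta)$ that contains $u$ and, if $u'\neq u$, avoids $u'$. Choose $Y(j,\beta')$ likewise. Their test $g$ has $L(g)\le L(f)$, and every endpoint that $g$ shares with $e$ also belongs to $f$. Thus $g\ne e$, the two share no disk, and $(e,g)$ is a conflict. ∎

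### 4.3 Bounding the number of tests

**Lemma 17.** *A cell belongs to $O(\log k)$ links, and a point to $O(\log k)$ short pairs. Initially, a regular disk belongs to $\tilde O(1)$ short pairs and to $\tilde O(1)$ links with two non-empty clusters.*

*Proof.* The first sentence follows from Observation 9. It also covers the $O(\log k)$ relevant scales at which a regular disk $a$ is small.

Let $a$ be large at scale $t$. As $a$ is not wide, it is linked to at most $D$ non-empty cells. It remains to count the large disks $b$ within distance $35t$ of $a$. For $t=1$ these include all short pairs. Fix the size $s\ge t$ of $b$. If $2s\le\rho_a$, then $z_b$ lies in one of at most $D$ cells of $G_{2s}$, because $a$ is not wide. Each of these holds at most four non-redundant disks of size $s$. If $2s>\rho_a$, then $b$ comes within distance $37s$ of $z_a$, and Observation 9 applies. ∎

**Lemma 18.** *Let $X$ be a cluster at scale $t$. There are $O(\log k)$ edges $ab\in T^0$ such that $a\in X$ is an unretrieved disk and $U^0(ab)\ge16t$.*

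*Proof.* A single disk has at most five edges. So let $X$ belong to a cell with centre $o$, and let $ab$ and $a'b'$ be two such edges. They lie in $T^1$, and $a'b'$ minimises $U^0$ across its cut. Either $a=a'$ or $U^0(aa')<4t$, so $a$ and hence $b$ are on the side of $a'$. Therefore $b\ne b'$ and $U^0(bb')\ge U^0(a'b')$.

Let $\delta_b=|oz_b|$. Then $\delta_b+\rho_b-t\le U^0(ab)\le\delta_b+\rho_b+2t$. By Observation 9, only $O(\log k)$ endpoints $b$ have $\rho_b>\delta_b/10$. All others have $\delta_b>12t$. Suppose that two of these others lie in one $30^\circ$ cone at $o$, with $\delta_b\le\delta_{b'}$. By (1),
$$U^0(bb')\le\delta_{b'}+\rho_{b'}-0.38\,\delta_b<\delta_{b'}+\rho_{b'}-t\le U^0(a'b').$$
This is a contradiction, so there are at most twelve of them. ∎

### 4.4 Dynamically maintaining the tests

We cannot store entire clusters in the structures of Theorem 2(a). Their bounds are amortised, so a single update after preprocessing might take linear time. The next two lemmas ensure that these structures are empty when reconstruction starts. The first is Chan's deletion technique [6], which we prove in the form that we need.

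**Lemma 19.** *A set of $m$ sites can be preprocessed in $\tilde O(m)$ time so that any $q$ deletions and nearest-site queries take $\tilde O(q)$ time.*

*Proof.* Let $Y_0$ be the set of sites, let $h=\lceil\log m\rceil$, and let $j_i=2^{h-i}$. For $i=0,\dots,h$, apply Theorem 2(b) to $Y_i$ and $j_i$, using a single cell if $j_i\ge|Y_i|$. Let $Y_{i+1}$ be the sites of $Y_i$ that occur in at most $C\log^3m$ of the resulting lists, and erase the other sites from these lists. For a large constant $C$, at least half of the sites *survive* to $Y_{h+1}$. This forms one layer. Recursing on the remaining sites gives $O(\log m)$ layers.

We keep an initially empty structure $\mathcal D$ from Theorem 2(a). A deletion is applied to $\mathcal D$ if the site is there, and is counted in the $\tilde O(1)$ lists that contain the site. When a list from round $i$ first reaches $j_i/2$ deletions, we insert its remaining sites into $\mathcal D$. Thus $q$ deletions cause $\tilde O(q)$ insertions. A query at $x$ consults $\mathcal D$ and, in each layer, scans the round-$h$ list of the cell containing $x$.

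Let $y$ be the correct answer, and consider the layer in which it survives. Let $i$ be the largest index such that $y$ is among the $j_i$ sites of $Y_i$ nearest to $x$. Then $y$ is in the round-$i$ list for $x$. If $i=h$, the scan finds $y$. Otherwise, at least $j_i/2$ sites of $Y_{i+1}$ are nearer than $y$. They are in the same list and have all been deleted, so $y$ is in $\mathcal D$. ∎

**Lemma 20.** *Two sets of $m$ sites in total can be preprocessed in $\tilde O(m)$ time so that their bichromatic closest pair is maintained under any $q$ updates in $\tilde O(q)$ time.*

*Proof.* Compute a greedy matching by repeatedly removing a closest pair, using Theorem 2(a). Keep the matched pairs with no deleted endpoint in a sorted list. Store each side in the structure of Lemma 19, which we call its *reserve*. Finally, keep a *kernel*, an initially empty closest-pair structure from Theorem 2(a).

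A site becomes *active* when it is inserted or when its matching partner is deleted. It then enters the kernel and *claims* the nearest site in the opposite reserve, if there is one. The claimed site moves from the reserve to the kernel. A deleted site is removed everywhere, and the active site that claimed it, if any, makes a new claim. Each update thus causes $O(1)$ operations.

We report the better of the kernel's closest pair and the first pair of the list. To see that this is correct, consider any current pair $uv$.

- If neither site is active, the first matched pair that contains $u$ or $v$ is still in the list. It is at least as close as $uv$.
- If $u$ is active and $v$ is in the kernel, then both sites are in the kernel.
- If $u$ is active and $v$ is not in the kernel, then $v$ has always been in the reserve. So the site currently claimed by $u$ is at least as close to $u$ as $v$ is. ∎

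**Corollary 21.** *The initial tests can be computed in $\tilde O(n)$ time, and each disk is in $\tilde O(1)$ of them. Any $q$ retrievals can then be processed in $\tilde O(q)$ time, issuing $\tilde O(q)$ new tests. Every current test has been issued, initially or later, since its endpoints last changed.*

*Proof.* Across a link, $L$ is the distance between sites whose weights are their negated radii. We use Lemma 20 for type 3 and a heap for type 4. By Lemma 18, each link has $\tilde O(1)$ such structures.

In preprocessing we build all links with two non-empty clusters, and all links between a non-empty cell and an empty cell. By Lemma 17, each disk is in $\tilde O(1)$ of them. Any other link initially contains at most one region and is built on first use.

When $u$ is retrieved, we abandon its heaps and the links in which it was large. At each relevant scale, we visit the $O(\log k)$ links of the cell containing its anchor. There we delete the disk if present, insert the point, and reissue all tests of the link. Finally, we issue the short pairs of $p_u$ and its at most five edges in the EMST of the retrieved points, which we maintain by Theorem 2(a). ∎

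## 5 Finding a lowest conflict

The *level* of a test $f$ is $L(f)$. A test *fails* if it is the non-tree pair of a conflict, and it *passes* otherwise. It is *stale* if one of its endpoints was retrieved after it was issued. We store $T$ with weights $U$ in the structure of Theorem 2(c). Only the first and last edge of $T[f]$ can be harmless, so a test can be evaluated in $O(\log n)$ time.

We can afford to evaluate every new test. The initial tests are the obstacle, since far more than $r$ of them may fail at first and pass later.

### 5.1 Bundling the initial tests

For a test $f=ac$, the *ports* of $a$ are $a$ itself and all $b$ such that $ab\in T$ is harmless for $f$. The ports of $c$ are defined likewise. By Definition 4 and Lemma 6, ports do not change until $f$ is stale.

**Lemma 22.** *A test $f=ac\notin T$ passes if and only if some port of $a$ is $L(f)$-connected to some port of $c$. A passing test keeps passing until it is stale or is itself removed from $T$ by a swap.*

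*Proof.* The test passes exactly when each edge of $T[f]$ is harmless or has $U<L(f)$. This gives the first statement. The second follows from Lemma 6, since a passing pair is never swapped into $T$. ∎

In preprocessing, we evaluate all initial tests on $T^0$ and the original disks, and discard those that pass. To group the others, start with the non-redundant disks as singleton sets and merge sets along the edges of $T^1$ by increasing $U^0$.

Each set is *named* after one of its disks. In a merge, the larger set *wins* and passes on its name, with ties broken arbitrarily. The other name *dies*. A disk is on the losing side at most $\log n$ times, so it has at most $1+\log n$ names.

The *$\lambda$-blocks* are the sets obtained after merging all edges with $U^0<\lambda$. By Lemma 6, each is $\lambda$-connected at all times. Since $T^1$ is a minimum spanning tree, two of its disks with $U^0<\lambda$ lie in one $\lambda$-block.

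Consider the merges in which both sets contain a port of $a$. Each is caused by an edge at $a$. They form a knockout tournament on these ports, so one port is on the winning side of every such merge that involves it. We call it the *main port* of $a$.

**Definition 23.** The *scale* of an initial test is the scale of its link, or 1 for a short pair. The *key* of a test $f$ consists of its scale and the names of the $L(f)$-blocks of its two main ports, as an unordered pair. A *bundle* is the list of all remaining initial tests with a given key, sorted by level.

We keep a priority queue ordered by level. Preprocessing fills it with the first test of each bundle. During reconstruction, we add every new test and every edge that a swap removes.

> **Algorithm 2.** While the queue is not empty:
>
> 1. Let $f$ be its first test. If $f$ is not stale and fails, return $f$.
> 2. Remove $f$ from the queue.
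> 3. If $f$ belongs to a bundle: if $f$ is not stale and its main ports are $L(f)$-connected, *close* the bundle by discarding it. Otherwise, enqueue the next test of the bundle, if any.
>
> Report that there is no conflict.

**Lemma 24.** *Algorithm 2 returns the non-tree pair of a lowest conflict whenever a conflict exists.*

*Proof.* Suppose that a test of level $\lambda$ closes a bundle with names $\nu$ and $\nu'$. Then the disks $\nu$ and $\nu'$ are $\lambda$-connected. A later test in the bundle has level $\lambda'\ge\lambda$, and its main ports are $\lambda'$-connected to $\nu$ and $\nu'$. By Lemma 22, it passes unless it is stale.

By Corollary 21 and Lemma 22, every current test that fails is therefore in the queue, or waits in a bundle behind a queued test of no higher level. The claim follows from Lemma 16. ∎

### 5.2 Counting the discarded tests

Let $S$ be the set of regions that are eventually retrieved. By Theorem 8 and Lemma 11, $|S|=O(r)$. The degrees of $S$ in $T^0$ sum to at most $5|S|+2\Delta=O(r)$.

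Call a disk *hot* if it is in $S$ or adjacent to $S$ in $T^0$. Call a name *hot* if it is one of the names of a hot disk. There are $O(r)$ hot disks and $O(r\log n)$ hot names.

**Lemma 25.** *If two distinct $\lambda$-blocks become $\lambda$-connected, then each contains a hot disk.*

*Proof.* The connecting path leaves each block by an edge with $U<\lambda$. If this edge is not in $T^0$, both its endpoints are in $S$. If it is in $T^0$, it has a redundant endpoint or it has $U^0\ge\lambda$. Either way, one of its endpoints is in $S$. ∎

**Lemma 26.** *Only $\tilde O(r)$ initial tests leave the queue without closing their bundle.*

*Proof.* By Corollary 21, only $\tilde O(r)$ initial tests become stale. Consider any other such test $ac$, of level $\lambda$. It passes, so some ports $b'$ of $a$ and $d'$ of $c$ are $\lambda$-connected. They lie in distinct $\lambda$-blocks because the test failed initially. By Lemma 25, both blocks contain a hot disk.

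The main ports are not $\lambda$-connected. So, without loss of generality, $b'$ and the main port of $a$ lie in different $\lambda$-blocks. The merge that unites them is caused by an edge at $a$. Its losing side contains the block of $b'$, and hence a hot disk.

Only $O(r\log n)$ merges have a hot disk on the losing side. This leaves $O(r\log n)$ choices for $a$, each in $\tilde O(1)$ initial tests. ∎

**Lemma 27.** *At most $O(r\log^2n)$ bundles are closed.*

*Proof.* Suppose that a test $ac$ of scale $t$ and level $\lambda$ closes its bundle. Then $\lambda\le40t$, and $\lambda\ge8t$ if $t>1$. Its main ports $b$ and $d$ lie in distinct $\lambda$-blocks, whose names are hot by Lemma 25.

Choose $x\in R_a$ and $x'\in R_c$ with $|xx'|=\lambda$. If $b\ne a$, then $ab$ is harmless, so $R_b^0$ lies within distance $\lambda$ of $x$. If $b=a$, then the unretrieved disk $a$ has an edge with $U<\lambda$, so $\rho_a<\lambda$. In both cases $R_b^0$ lies within distance $2\lambda$ of $x$. The same holds for $R_d^0$ and $x'$. Hence
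$$U^0(bd)\le5\lambda\le200t.\tag{2}$$

Let $H_t$ be the graph on names that has one edge for each closed bundle of scale $t$. Let $N_t$ be its number of non-isolated vertices. We bound these numbers first, and then the number of edges.

*The vertices.* By (2), all names in one component of $H_t$ lie in one set once the edges with $U^0\le200t$ are merged. So at least $N_t/2$ of the non-isolated names have died by then. For $t>1$, they die at edges with $U^0\in[8t,200t]$. A value lies in at most five of these ranges, and all these names are hot. Therefore $\sum_tN_t=O(r\log n)$.

*The edges.* Fix $t$. For a non-isolated name $\nu$, let $K_\nu$ be the largest block named $\nu$ that occurs in a closing of scale $t$. These blocks are pairwise nested or disjoint. Draw each block by drawing its edges as segments between centres. We use two properties of the drawings.

(A) *A ball of radius $400t$ meets at most $q=O(\log n)$ drawings.* All drawn edges have length less than $40t$, and all disks of these blocks have radius $O(t)$. For singleton blocks, the latter follows from (2). So a block that meets the ball contains a disk centred within distance $O(t)$ of it. By Observation 9, only $O(1)$ such disks have radius at least $t$. Smaller disks exist only if $t>1$. They are centred in $O(1)$ cells, and those of one cell lie in a single $8t$-block, hence in the same blocks $K_\nu$. Finally, each disk is in at most $1+\log n$ of the blocks $K_\nu$.

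(B) *Disjoint blocks with at least two disks each have disjoint drawings.* Suppose that an edge $uv$ of one meets an edge $u'v'$ of the other, and let $\lambda$ be the larger of the levels of the two blocks. By the triangle inequality,
$$U^0(uu')+U^0(vv')\le U^0(uv)+U^0(u'v')<2\lambda .$$
So $uu'$ or $vv'$ lies within one $\lambda$-block, contradicting disjointness.

By (2), each edge $\nu\nu'$ of $H_t$ comes with a segment $z_bz_d$ of length at most $200t$ between the drawings of $K_\nu$ and $K_{\nu'}$. By (A), only $O(qN_t)$ edges involve nested blocks or a singleton block. We count the other edges with the sampling technique of Clarkson and Shor [8].

Assume $q\ge2$, and sample each name independently with probability $1/q$. Keep an edge if both its names are sampled and no other sampled block meets the ball of radius $400t$ around $z_b$. This happens with probability at least $q^{-2}(1-1/q)^q\ge1/(4q^2)$.

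A block of a kept edge is contained in no other sampled block, since that block would meet the ball. By (B), the blocks of kept edges therefore have pairwise disjoint drawings. For each kept edge, take a minimal subsegment of $z_bz_d$ that joins its two drawings. This subsegment meets no other sampled drawing. It also meets no other subsegment, because both blocks of the other edge would then meet its ball.

Contracting the drawings shows that the kept edges form a planar graph. Their expected number is thus at most $3N_t/q$. Hence $H_t$ has $O(qN_t)$ edges, and summing over $t$ proves the lemma. ∎

### 5.3 Concluding the argument

**Theorem 28.** *Let $F$ be a family of $n$ disks with radii in $[1,k]$ and arbitrary overlap. After $O(n\operatorname{polylog}(nk))$ expected preprocessing time, the EMST of any realisation $P$ with distinct pairwise distances can be reconstructed with $O(r(F,P))$ retrievals, in $O(1+r(F,P)\operatorname{polylog}(nk))$ expected time. The constant in the number of retrievals is independent of $k$.*

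*Proof.* In preprocessing, we compute $T^0$, $M$, the tests, the bundles and the queue. By Lemma 11 and Corollary 21, this takes $\tilde O(n)$ time. We then run Algorithm 1, with Algorithm 2 as its first step. By Theorem 8 and Lemmas 11 and 24, it returns $T^*$ after $O(r)$ retrievals. The output is the adjacency structure of $T$, modified in place. If $r=0$, then $M$ and the queue are empty and we stop at once.

We next count the swaps. By Observation 5, a pair that is swapped in belongs to the current EMST of the retrieved points. Each retrieval adds at most five edges to that tree, so $O(r)$ pairs ever qualify. After an edge $e$ is swapped out, Lemma 6 shows that all edges of $T[e]$ have $U\le|e|_P$ from then on. So $e$ is never swapped in again, and there are $O(r)$ swaps.

The retrievals change $O(r)$ weights in $T$. By Corollary 21, they take $\tilde O(r)$ further time and issue $\tilde O(r)$ tests. By Lemmas 26 and 27, only $\tilde O(r)$ initial tests leave the queue. Each step of Algorithm 2 takes polylogarithmic time, so the total is $\tilde O(r)$. ∎

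We have not optimised the constant or the polylogarithmic factors. We do not know whether the dependence on $k$ can be removed, or whether the factor 4 of Theorem 3 can be attained within the same time.

## A Related work

**The algorithm by Erlebach, Hoffmann, Krizanc, Mihalák and Raman [10].** For open regions and points, they state a competitive ratio of 4 and prove that no deterministic strategy does better. Their algorithm stops only when $U(e)\le L(f)$ for all $f\notin T$ and $e\in T[f]$, and their analysis transfers witnesses from this interval instance to the regions. The transfer is valid if the optimum must meet the same stopping condition. It does not give a bound in terms of $r(F,P)$, as the following example shows.

Place $n$ unit disks, open or closed, with centres on the horizontal axis. Let the gaps between consecutive centres alternate between 10 and 3. In any realisation, consider an edge between consecutive points, with horizontal extent $w$. Its length is at most $\sqrt{w^2+4}$. Consider any other pair that spans this edge.

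- If the gap is 10, then $w\ge8$ and the pair has horizontal extent at least $w+1$.
- If the gap is 3, then the pair has horizontal extent at least $w+8$.

In both cases the pair is strictly longer than the edge. So the path is always the unique EMST, and $r(F,P)=0$.

However, any three consecutive disks contain a tree edge with $U=12$ and a pair spanning it with $L=11$. The interval condition thus forces a retrieval in every such triple, and at least $\lfloor n/3\rfloor$ retrievals in total. Theorem 3 attains the factor 4 against $r(F,P)$ itself.
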